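\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Adom}{\mathcal{A}_{\mathrm{dom}}}
\newcommand{\Amed}{\mathcal{A}_{\mathrm{med}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}

\title{Short Proofs of the Tight Lower Bounds for Distributional Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributional paging, an eviction rule knows the law of the requests and is measured against the best online policy. Vakilian (2026) showed that the guarantees of $2$ for the dominating distribution algorithm and $4$ for the median algorithm cannot be improved. We give short proofs of both lower bounds.

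The main simplification is for the median algorithm. We replace a construction that schedules every page individually by an instance with two gap distributions, one on two points and one geometric. Its analysis consists of a three-line table, a union bound and Wald's identity. The bound also becomes stronger: it holds in the long run on a fixed instance, and a variant holds for all initial ages. The same identity gives the factor $2$ in a few lines, even with four pages.
\end{abstract}

\section{Introduction}

A cache has room for $k$ of $n$ pages. When a page outside the cache is requested, the policy pays for one \emph{fault}, loads that page and evicts another. In \emph{distributional paging} the requests have a known law, and the benchmark $\opt$ is the online policy with the fewest expected faults.

Lund, Phillips, and Reingold~\cite{LPR} gave two efficient rules. The \emph{dominating distribution algorithm} is randomized and applies to the Markov sources of Karlin, Phillips, and Raghavan~\cite{KPR}. The \emph{median algorithm} is deterministic and applies when the pages follow independent renewal processes. Pabbaraju and Vakilian~\cite{PV} proved that these rules are $2$-competitive and $4$-competitive, respectively. Vakilian~\cite{V} then proved matching lower bounds, of which the one for the median algorithm requires a long construction.

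\paragraph{Our contribution.}
We reprove both main theorems of~\cite{V}. Write $\cost(\A,T)$ for the number of faults of $\A$ on the first $T$ requests. Say that an instance \emph{defeats $\A$ at ratio $c$} if
\[
  \E[\cost(\A,T)]-c\,\E[\cost(\opt,T)]\longrightarrow\infty
  \qquad\text{as } T\to\infty .
\]
In that case $\A$ is not $c$-competitive, even if an additive constant depending on the instance is allowed.

\begin{theorem}\label{thm:dom}
Some explicit polynomial-time dominating distribution algorithm is defeated at every ratio $c\in[1,2)$ by a Markov instance.
\end{theorem}

\begin{theorem}\label{thm:med}
For every $c\in[1,4)$, some independent inter-arrival instance with known deterministic initial ages defeats the median algorithm at ratio $c$.
\end{theorem}

These imply Theorems~1 and~2 of~\cite{V}. The proof of Theorem~\ref{thm:med} is Lemma~\ref{lem:wald} together with Section~\ref{sec:med}, and it uses no outside result. Appendix~\ref{app} is an optional extension to age-zero and stationary starts, which are not covered in~\cite{V}.

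\subsection{Technical Overview}

All our instances have $n=k+1$, so one page, the \emph{hole}, is outside the cache. The time from one fault to the next is then the wait for the page just evicted. By Wald's identity, two policies can be compared through the \emph{mean} waits of the pages they evict.

The median algorithm compares \emph{median} waits instead. Fix $b$ slightly above $\frac12$ and a large integer $m$, and use two kinds of pages.
\begin{itemize}
\item An \emph{anchor} has gap $1$ with probability $1-b$, and gap $m+1$ otherwise. Just after a request, its median wait exceeds $m$, but its mean wait is only about $bm$.
\item A \emph{token} tosses a coin every $m$ time units and is requested with probability $b$. Its median wait never exceeds $m$, but just after a toss its mean wait is $m/b$.
\end{itemize}
With many anchors, there is nearly always one that has just been requested, and the median algorithm evicts such a page. With $m$ staggered tokens, there is always one that has just tossed its coin, and a better policy evicts that page. The ratio is about $(m/b)/(bm)=1/b^2$, which is close to $4$.

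\subsection{Related Work}

\paragraph{Lower bounds.}
Before~\cite{V}, the best bounds were $1.5907$ for a dominating distribution algorithm~\cite{PV} and $1.4$ for the median algorithm~\cite{LPR}, where $1.511$ is also stated without proof.

\paragraph{Relation to the original proofs.}
The names and roles of anchors and tokens come from~\cite{V}, as does the idea of losing a factor of $2$ on each. There, a page plays its role only up to its first request. The proof therefore programs the first request of every page, divides time into blocks of five windows, and adds filter requests to exponentially growing pools to hold back pages needed later. It then tracks the two caches through an invariant and couples the instance to an idealized infinite one. Our new observation is that both roles can be built into the gap laws, so that pages resume them indefinitely. All of the steps just listed then become unnecessary.

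For Theorem~\ref{thm:dom}, both Markov chains and the idea of a biased selector are taken from~\cite{V}, and we only shorten the analysis. Lemma~\ref{lem:wald} is a form of Wald's identity~\cite{Wald}. A version for i.i.d.\ spacings is used for the directed cycle in~\cite{V}.

\section{Preliminaries}

\paragraph{Policies and waits.}
All policies start from the same cache. For each $T$, the policy $\opt$ minimizes $\E[\cost(\cdot,T)]$ among online policies, so the cost of any online policy bounds that of $\opt$ from above. Let $\sigma_T$ be the time of the $T$th request. The \emph{wait} of a page at time $t$ is the time until its first request strictly after $t$. Means and medians of waits are conditional on the history up to and including $t$.

\paragraph{Markov sources.}
Requests arrive at times $1,2,\dots$ from a Markov chain with a known rational transition matrix $M$ and a uniform start. At a fault on $s$ with cache $C$, let $\alpha(p,q)$ be the probability that $p$ is next requested strictly before $q$. In particular $\alpha(p,p)=0$. A distribution $\mu$ on $C$ is \emph{dominating} if
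\begin{equation}\label{eq:dom}
  \sum_{p\in C}\mu(p)\,\alpha(p,q)\le\tfrac12\qquad\text{for all } q\in C .
\end{equation}
Such a distribution always exists~\cite[Theorem~3.4]{LPR}, and the numbers $\alpha(p,q)$ are computable in polynomial time from linear systems~\cite[Section~2.2]{PV}. A dominating distribution algorithm is any rule that draws each evicted page from a dominating distribution.

\paragraph{Independent inter-arrival sources.}
Each page has a known positive \emph{gap} law. The gaps between its consecutive requests are i.i.d., and different pages are independent. Policies see the request times. The \emph{age} of a page is the time since its latest request. A page with gap law $X$ and age $u$ has wait distributed as $X-u$ given $X>u$, and this also defines the first request of a page with a prescribed initial age. At a fault, the median algorithm $\Amed$ evicts a cached page whose wait has the largest lower median.

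\medskip
The following lemma applies to both models.

\begin{lemma}\label{lem:wald}
Let $n=k+1$. Suppose that at time $0$ and after every request, each page has mean wait at most a constant $K$. For an online policy $\A$, let $w_i$ be the mean wait of the page evicted at its $i$th fault, averaged over the policy's choice. Then
\[
  \Bigl|\,\E\Bigl[\sum_{i=1}^{\cost(\A,T)}w_i\Bigr]-\E[\sigma_T]\,\Bigr|\le K .
\]
\end{lemma}

\begin{proof}
Let $\tau_1<\tau_2<\cdots$ be the fault times, and put $F=\cost(\A,T)\le T$. The evicted page is the only hole, so $w_i$ is the expectation of $\tau_{i+1}-\tau_i$ given the history up to the $i$th fault. That history determines whether $i\le F$. Therefore
\[
  \E\Bigl[\sum_{i=1}^{F}w_i\Bigr]
  =\E\Bigl[\sum_{i=1}^{F}(\tau_{i+1}-\tau_i)\Bigr]
  =\E[\sigma_T]+\E[\tau_{F+1}-\sigma_T]-\E[\tau_1].
\]
Here $\tau_{F+1}-\sigma_T$ is the wait of the hole after request $T$, and $\tau_1$ is the wait of the initial hole. Both have expectation in $[0,K]$.
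\end{proof}

For a finite irreducible Markov chain, such a $K$ exists and $\sigma_T=T$.

\section{The Lower Bound for the Dominating Distribution Algorithm}

\subsection{The Selector}

At a fault on $s$, let $e$ be the cached page with the largest $M_{s,e}$, taking the smallest index in a tie. The algorithm $\Adom$ uses a fixed polynomial-time linear programming solver to maximize $\mu(e)$ over the distributions satisfying~\eqref{eq:dom}. It then evicts a page drawn from $\mu$. This defines a polynomial-time dominating distribution algorithm on every instance.

\subsection{Proof of Theorem~\ref{thm:dom}}

\begin{proof}
Take the deterministic cycle $s\mapsto s+1 \bmod (k+1)$, where $k\ge2$. At a fault on $s$ we have $e=s+1$. The page $\ell=s-1$ precedes no cached page, so the uniform distribution on $\{e,\ell\}$ is dominating. Hence $\Adom$ evicts $e$ with probability at least $\frac12$. The wait of $e$ is $1$ and every cached page has wait at most $k$, so $w_i\le(k+1)/2$. The policy that always evicts $\ell$ has $w_i=k$. By Lemma~\ref{lem:wald},
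\[
  \E[\cost(\Adom,T)]\ge\frac{2T}{k+1}-O(1),
  \qquad
  \E[\cost(\opt,T)]\le\frac Tk+O(1).
\]
Choose $k$ with $2k/(k+1)>c$.
\end{proof}

\subsection{Four Pages Suffice}

The same selector and argument give the fixed-size refinement of~\cite{V}, without computing a stationary distribution. Let $k=3$, fix a rational $\varepsilon\in(0,\frac12)$, and set
\[
  M_{0,1}=M_{2,3}=1,\qquad M_{1,0}=M_{3,2}=1-\varepsilon,\qquad M_{1,2}=M_{3,0}=\varepsilon .
\]
Group the pages into the pairs $\{0,1\}$ and $\{2,3\}$. At a fault on $s$, the page $e$ is the partner of $s$. Let $r$ and $\ell$ be the even and the odd page of the other pair. The chain enters $\ell$ only from $r$, so $\alpha(\ell,r)=0$. Thus for each $q\in\{e,r,\ell\}$, one of $\alpha(e,q)$ and $\alpha(\ell,q)$ is zero. The uniform distribution on $\{e,\ell\}$ is again dominating, and $\mu(e)\ge\frac12$.

The chain has one chance to switch pairs in every two steps. So the mean wait of $r$ is $2/\varepsilon$ for even $s$ and $2/\varepsilon-1$ for odd $s$, and that of $\ell$ is larger by $1$. The mean wait of $e$ is $1$ for even $s$ and $1+\varepsilon\cdot2/\varepsilon=3$ for odd $s$. Hence $\Adom$ has $w_i\le\frac12(3+2/\varepsilon+1)=1/\varepsilon+2$, while always evicting $\ell$ gives $w_i\ge2/\varepsilon$. By Lemma~\ref{lem:wald}, the instance defeats $\Adom$ at every ratio below $2/(1+2\varepsilon)$.

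Either chain can be made aperiodic by replacing $M$ with $(I+M)/2$. This preserves $e$ and $\alpha$ and doubles the mean wait of every eviction candidate, so the ratios are unchanged.

\section{The Lower Bound for the Median Algorithm}\label{sec:med}

\subsection{The Instance}

Fix $b\in(\frac12,1)$ and integers $m,N\ge2$. Let $G$ be geometric, with $\Pr[G=g]=b(1-b)^{g-1}$ for $g\ge1$. There are $m+N$ pages.
\begin{itemize}
\item \emph{Tokens} $q_0,\dots,q_{m-1}$ have gap $mG$. The initial age of $q_j$ is $j$.
\item \emph{Anchors} $p_1,\dots,p_N$ have gap $1$ with probability $1-b$ and gap $m+1$ with probability $b$. The initial age of $p_i$ is $i/(N+1)$.
\end{itemize}
The cache has size $m+N-1$, and the initial hole is $q_0$.

Say that $q_j$ is \emph{due} at the positive integers congruent to $-j$ modulo $m$. It is requested only when due, and then with probability $b$ independently of the past. The request times of $p_i$ lie in $\mathbb{Z}-i/(N+1)$. So all requests occur at distinct multiples of $1/(N+1)$. Since an anchor's gaps are at most $m+1$, we have
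\begin{equation}\label{eq:time}
  \frac{T}{N+1}\le\sigma_T\le(m+1)T .
\end{equation}

Call an anchor \emph{fresh} if its age is less than $1$. A fresh anchor may still have either gap, and any other anchor is in a long gap. Since $b>\frac12$, the waits are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Page & Median wait & Mean wait\\
\midrule
fresh anchor, of age $u<1$ & $m+1-u>m$ & $1+bm-u$\\
other anchor, of age $u\ge1$ & $m+1-u\le m$ & $m+1-u$\\
token next due in $d$ time units & $d\le m$ & $m/b-m+d$\\
\bottomrule
\end{tabular}
\end{center}
Every mean wait is at most $K:=2m$, so Lemma~\ref{lem:wald} applies.

\subsection{Fresh Anchors Are Nearly Always Available}

Call a time \emph{bad} if fewer than two anchors are fresh at that time. Let $Z_T$ be the number of requests, among the first $T$, that occur at bad times.

\begin{lemma}\label{lem:fresh}
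For all $T$ we have $\E[Z_T]\le\delta_N\E[\sigma_T]$, where $\delta_N\to0$ as $N\to\infty$ with $b$ and $m$ fixed.
\end{lemma}

\begin{proof}
Fix a time $t>0$ and an anchor $p_i$, and count its starting point $-i/(N+1)$ as a request. Let $s$ be the unique point of $\mathbb{Z}-i/(N+1)$ in $(t-1,t]$. Gaps are integers of size at most $m+1$, so the anchor's first request at or after time $s-m$ comes no later than $s$. If the next $m$ gaps all equal $1$, then the anchor is requested at $s$ and is fresh at $t$. So it is fresh at $t$ with probability at least $(1-b)^m$.

At a bad time, some $N-1$ anchors all fail to be fresh. By independence, $t$ is bad with probability at most
\[
  \eta_N:=N\bigl(1-(1-b)^m\bigr)^{N-1}.
\]
By~\eqref{eq:time}, the first $T$ requests occur among the first $(m+1)(N+1)T$ positive multiples of $1/(N+1)$, and $T\le(N+1)\E[\sigma_T]$. Hence we may take $\delta_N=(m+1)(N+1)^2\eta_N$, which tends to $0$ because $\eta_N$ decays exponentially.
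\end{proof}

\subsection{Proof of Theorem~\ref{thm:med}}

\begin{proof}
Write $S=\E[\sigma_T]$. By~\eqref{eq:time}, $S\to\infty$ as $T\to\infty$.

\smallskip
\emph{The comparison policy.} Let $\B$ respond to a fault on $q_j$ by evicting $q_{(j+1)\bmod m}$. Its hole is always a token, so this defines $\B$ completely. The evicted token is next due in $m-1$ time units, so $w_i=m/b-1$ at every fault. Lemma~\ref{lem:wald} gives
\begin{equation}\label{eq:opt}
  \E[\cost(\opt,T)]\le\E[\cost(\B,T)]\le\frac{S+K}{m/b-1}.
\end{equation}

\emph{The median algorithm.} At a fault whose time is not bad, some fresh anchor differs from the requested page and is therefore cached. By the table, $\Amed$ evicts a fresh anchor, so $w_i\le1+bm$. At a bad time we still have $w_i\le K$. Lemmas~\ref{lem:wald} and~\ref{lem:fresh} give $S-K\le(1+bm)\E[\cost(\Amed,T)]+K\delta_NS$, that is,
\begin{equation}\label{eq:med}
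  \E[\cost(\Amed,T)]\ge\frac{(1-K\delta_N)S-K}{1+bm}.
\end{equation}

\emph{The parameters.} Given $c\in[1,4)$, choose $b$ with $1/b^2>c$. Then choose $m$, and finally $N$, so large that
\[
  (1-K\delta_N)\,\frac{m/b-1}{1+bm}>c .
\]
By~\eqref{eq:opt} and~\eqref{eq:med}, the difference $\E[\cost(\Amed,T)]-c\,\E[\cost(\opt,T)]$ is at least a positive multiple of $S$ minus a constant. It therefore tends to infinity.
\end{proof}

\begin{remark}
No tie-breaking is involved. Each wait has a unique median, which points to a possible request time of that page, and different pages never share such a time. As in~\cite{V}, one can also violate $c$-competitiveness with finitely supported integer gaps. Fix a large $T$, replace $G$ by $\min(G,2T+1)$, and multiply all times by $N+1$. Before rescaling, the cap takes effect only after time $(m+1)T$, and it changes no median. So $\Amed$ and $\B$ have the same expected costs on the first $T$ requests as before.
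\end{remark}

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI model.

\appendix
\section{Arbitrary Initial Ages}\label{app}

This appendix is not needed for Theorems~\ref{thm:dom} and~\ref{thm:med}. Section~\ref{sec:med} used the initial ages only to stagger the tokens and to avoid simultaneous requests. Adding noise to the gaps serves both purposes.

\begin{theorem}
For every $c\in[1,4)$ there are pages and gap laws that defeat $\Amed$ at ratio $c$ for every choice of known initial ages, whether deterministic or drawn independently. This includes the age-zero start and the stationary start.
\end{theorem}

We use Blackwell's renewal theorem~\cite[Chapter~XI]{Feller}. It states that if a renewal process has a non-lattice gap law of finite mean $\lambda$ and an almost surely finite first epoch, then the expected number of epochs in $(t,t+h]$ tends to $h/\lambda$ as $t\to\infty$.

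\begin{proof}
Keep $b,m,N,G$ as before. Let $Y$ be Bernoulli with mean $b$ and let $U$ be uniform on $(0,1)$, with $G,Y,U$ independent. Take $N$ anchors with gap $2+mY+U$ and $N$ tokens with gap $mG+U$, and let $k=2N-1$. Almost surely no two requests coincide.

\smallskip
\emph{Waits.} Consider a token of age $u$, and let $j\ge1$ be least with $mj\ge u$. If its current gap has $G<j$, its wait is below $1$. Given $G\ge j$, the variable $G-j+1$ is again geometric, and $mj-u\le m$. So the wait is stochastically at most $mG+U$. Its median is thus at most $m+1$ and its mean at most $m/b+1$. If $u<1$, its mean is at least $m/b-1$.

An anchor of age at least $2$ has wait at most $m+1$. An anchor of age below $2$ has mean wait at most $3+bm$, and if its age is below $1$ then its median wait exceeds $m+1$. Lemma~\ref{lem:wald} applies with $K=2m+1$.

Let $\B$ always evict the youngest cached token. Call a fault \emph{good} if the cache holds an anchor and a token of age below $1$. At a good fault, $\B$ has $w_i\ge m/b-1$. At a good fault of $\Amed$, the evicted page is an anchor of age below $2$, so $w_i\le3+bm$.

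\smallskip
\emph{Most faults are good.} Each interval $I_j=(j/2,(j+1)/2]$ contains at most one request per page. By Blackwell's theorem, for all large $j$ each page is requested in $I_j$ with probability at least $1/(3K)$. So, except with probability $\eta=2N(1-1/(3K))^{N-1}$, at least two anchors and two tokens are requested in $I_j$. In that case every fault in $I_{j+1}$ is good.

Put $S=\E[\sigma_T]$. We have $\sigma_T\le KT$ and $T\le2N(2\sigma_T+1)$. Hence, for either policy, the expected number of faults among the first $T$ requests that are not good is at most
\[
  2N\cdot2KT\cdot\eta+O(1)\le\delta S+O(1),\qquad \delta:=16KN^2\eta .
\]
Lemma~\ref{lem:wald} now yields
\[
  \E[\cost(\Amed,T)]\ge\frac{1-K\delta}{3+bm}\,S-O(1),
  \qquad
  \E[\cost(\B,T)]\le\Bigl(\frac1{m/b-1}+\delta\Bigr)S+O(1).
\]
Only the $O(1)$ terms in these bounds involve the initial ages other than through $S$, and $S\to\infty$. Since $\delta\to0$ as $N\to\infty$, choosing $b$, then $m$, then $N$ as in the proof of Theorem~\ref{thm:med} completes the argument.
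\end{proof}

\end{document}
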